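\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf Unique continuation principle for nonlinear time-fractional diffusion equations: the sharp Gevrey order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unique continuation for $\partial_t^\alpha u-\Delta u=f(x,u,\nabla u)$, $0<\alpha<1$, without prescribing initial or boundary values. In one dimension, two solutions with regular initial values which coincide over a subinterval coincide everywhere, provided that $f$ is of Gevrey order $3-\alpha$ in $(u,\nabla u)$. In higher dimensions we prove continuation across spheres from the outside. A counterexample shows that the order $3-\alpha$ is optimal in every dimension. The proof turns the equation into a wave equation with a nonlinear memory term.
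\end{abstract}

\section{Introduction and main results}

In many heterogeneous media the mean square displacement of particles grows like $t^\alpha$ with $0<\alpha<1$. When reaction or convection is present, a common model is
\begin{equation}\label{eq}
\partial_t^\alpha u-\Delta u=f(x,u,\nabla u),\quad (x,t)\in\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^d$ is a domain and $\partial_t^\alpha$ is the Caputo derivative:
$$
\partial_t^\alpha\phi=J^{1-\alpha}\phi',\qquad
J^\gamma\phi(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}\phi(s)\,ds .
$$
See Podlubny \cite{P99} for the fractional calculus. The time-fractional Allen--Cahn, Fisher--KPP and Burgers equations have this form.

For $\alpha=1$ the unique continuation property (UCP) holds for every locally Lipschitz $f$, because the difference of two solutions solves a linear parabolic equation with bounded coefficients (Saut and Scheurer \cite{SS87}). For $\alpha<1$ the initial value acts at all later times, and the results known to us concern linear equations. Xu, Cheng and Yamamoto \cite{XCY}, Cheng, Lin and Nakamura \cite{CLN} and Lin and Nakamura \cite{LN19} assume a zero initial value. Sakamoto and Yamamoto \cite{SY} and Jiang, Li, Liu and Yamamoto \cite{JLLY} assume a homogeneous boundary condition. Li and Yamamoto \cite{LY} removed both assumptions for $d=1$, $f=0$ and $u\in L^\infty(0,T;H^2(0,1))$. Li, Liu and Yamamoto \cite{LLY} extended this to weak solutions and a bounded time-independent potential. Lin and Nakamura \cite{LN21} state a UCP without initial condition for linear equations with smooth time-dependent coefficients, but their formulation differs from that of \cite{LLY}, as is pointed out there. In the present formulation such a statement fails (see \eqref{linear} below). Thus \eqref{eq} cannot be treated by linearizing and using only the smoothness of the coefficients.

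In this paper we find the Gevrey order of $f$ at which the UCP breaks down. We write $\mathbf u=(u,\nabla u)$, and use bold letters in the same way for other functions. A real function $u$ is a \emph{solution with initial value $a$} if $\mathbf u$ is bounded on $\Omega'\times(0,T)$ for each $\Omega'\Subset\Omega$ and
$$
u=a+J^\alpha\big(\Delta u+f(x,\mathbf u)\big)
$$
in the sense of distributions. We write $f\in\mathcal G^\sigma$ if $f\in C^\infty(\Omega\times\R^{1+d})$ and, for every compact set and every multi-index $\mu$, there is $A$ such that on this set
$$
|\partial_x^\mu\partial_{\mathbf u}^\gamma f|\le A^{|\gamma|+1}(|\gamma|!)^\sigma\quad\mbox{for all }\gamma .
$$
Real analytic functions, and polynomials in $\mathbf u$ with smooth coefficients, belong to $\mathcal G^1$.

\begin{theorem}\label{t1}
Let $d=1$, $n\in\{1,2,3\}$ and
$$
\sigma_1=\frac{6-\alpha}4,\qquad\sigma_2=\frac{10-3\alpha}4,\qquad\sigma_3=3-\alpha .
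$$
Let $f\in\mathcal G^{\sigma_n}$, and let $u,v$ be solutions of \eqref{eq} with initial values $a,b\in H^{n+1}_{\rm loc}(\Omega)$. If $u=v$ in $I\times(0,T)$ for a non-empty open interval $I\subset\Omega$, then $u=v$ in $\Omega\times(0,T)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $d\ge1$ and $f\in\mathcal G^{3-\alpha}$, and let $u,v$ be solutions of \eqref{eq} with initial values $a,b\in C^\infty(\Omega)$.
\begin{itemize}
\item[$(a)$] Let $B$ be a ball and $x_0\in\Omega\cap\partial B$. If $u=v$ in $(\mathcal O\setminus\overline B)\times(0,T)$ for a neighbourhood $\mathcal O$ of $x_0$, then $u=v$ in $\mathcal O'\times(0,T)$ for a neighbourhood $\mathcal O'$ of $x_0$.
\item[$(b)$] Let $a=b$ outside a compact set $L\subset\Omega$. If $u=v$ in $\omega\times(0,T)$ for an open set $\omega$ meeting each component of $\Omega\setminus L$, then $u=v$ in $\Omega\times(0,T)$.
\end{itemize}
\end{theorem}

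\begin{theorem}\label{t3}
Let $d\ge1$, $T>0$ and $\Omega=\R^d$. There is a function $h(x,u)$, which belongs to $\mathcal G^\sigma$ for every $\sigma>3-\alpha$, such that
\begin{equation}\label{counter}
\partial_t^\alpha u-\Delta u=\Gamma(1+\alpha)+h(x,u)\,x\cdot\nabla u
\end{equation}
has two solutions $u$ and $v$, both $C^\infty$ functions of $(x,t^\alpha)$, with $u=v$ for $|x|\ge1$ and $u(\cdot,0)\not\equiv v(\cdot,0)$.
\end{theorem}

The theorem of \cite{LY} is the case $n=1$, $f=0$, $v=0$ of Theorem \ref{t1}, since the initial value of a solution in $L^\infty(0,T;H^2)$ belongs to $H^2$. For $d=1$ and initial values in $H^4_{\rm loc}$ the answer is complete: \emph{the UCP holds for all $f\in\mathcal G^\sigma$ if and only if $\sigma\le3-\alpha$.} For $d\ge2$ we do not settle the case where both the observation set and the initial values are arbitrary.

The number $3-\alpha$ comes from two exponentially small quantities. Since $\mathbf u-\mathbf a$ is of order $t^\alpha$, the Taylor series of $f$ at $\mathbf a$ determines $f(x,\mathbf u)$ up to $\exp(-\ve t^{-\alpha/(\sigma-1)})$. The unknown boundary values have an influence of size $\exp(-\ve t^{-\alpha/(2-\alpha)})$. The two rates agree when $\sigma=3-\alpha$.

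Several tools are classical. Subordination to the wave equation is described in Bazhlekova \cite{B00}, and was used for a linear inverse problem by Miller and Yamamoto \cite{MY}. Our treatment of products and of divergent series is modelled on Borel summation and \'Ecalle's acceleration (see Balser \cite{Bal}). The Carleman estimates are instances of H\"ormander's theory \cite{H}, and absorbing a memory term by a decreasing weight goes back to Bukhgeim and Klibanov \cite{BK}. The counterexample has the layered form used by Pli\'s \cite{Pl} and by Alinhac and Baouendi \cite{AB}.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We first study the subordination transform and its behaviour under nonlinear operations. We then treat zero initial values, attach a wave equation to each solution, and prove a local uniqueness lemma which gives both theorems. We take $n=3$ in the case of Theorem \ref{t2}, and set
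$$
\beta=\frac\alpha2,\quad p=\frac1{1-\beta},\quad \zeta=t^{-\beta p},\quad \kappa=(1-\beta)\beta^{\beta p},\quad
c=\min\{n-\tfrac12,2\},\quad q=\frac cp .
$$
Then $\sigma_n=1+q$ and $t^{\beta c}=\zeta^{-q}$. We write $\phi_1\approx\phi_2$ if $|\phi_1-\phi_2|\le Ce^{-\ve\zeta}$ for $0<t<t_0$, with positive constants $C,\ve,t_0$ independent of $x$. An unmarked norm is the $L^2$ norm in all variables, and a hat denotes the Laplace transform.

The Wright function $M_\beta$ has the following properties (Mainardi, Luchko and Pagnini \cite{MLP}). Since $\beta<\frac12$, we have $0\le M_\beta(\eta)\le Ce^{-\kappa\eta^p}$ for $\eta\ge0$. For $\Re z>-1$ and $s,\tau>0$,
$$
\int_0^\infty\eta^zM_\beta(\eta)\,d\eta=\Lambda(z):=\frac{\Gamma(1+z)}{\Gamma(1+\beta z)},\qquad
\int_0^\infty e^{-st}t^{-\beta}M_\beta(\tau t^{-\beta})\,dt=s^{\beta-1}e^{-\tau s^\beta}.
$$
Let $\mathcal T$ be the set of functions $w(\tau)$ with $(1+\tau)^{-N}w\in L^2(0,\infty)$ for some $N$. For $w\in\mathcal T$ put
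$$
Sw(t)=\int_0^\infty M_\beta(\eta)\,w(t^\beta\eta)\,d\eta .
$$
Then $S$ is injective, $S1=1$, and
\begin{equation}\label{sub}
\widehat{Sw}(s)=s^{\beta-1}\widehat w(s^\beta),\qquad SJ^2w=J^\alpha Sw .
\end{equation}

\begin{lem}\label{l1}
Let $w\in\mathcal T$ and $r>0$.
\begin{itemize}
\item[$(a)$] If $w=0$ in $(0,r)$ and $0<r'<r$, then $|Sw(t)|\le C\|(1+\tau)^{-N}w\|\,e^{-\kappa r'^p\zeta}$ for $t<1$, with $C$ independent of $w$.
\item[$(b)$] If $Sw(t)=O(e^{-\kappa r^p\zeta})$ as $t\to0$, or if $\widehat{Sw}(s)=O(e^{-rs^\beta})$ as $s\to\infty$, then $w=0$ in $(0,r)$.
\end{itemize}
\end{lem}

\begin{proof}
Part $(a)$ follows from the bound for $M_\beta$ and the Cauchy--Schwarz inequality. In $(b)$ the first hypothesis implies the second, because
\begin{equation}\label{leg}
\min_{t>0}\,(st+\kappa r^p\zeta)=rs^\beta .
\end{equation}
By \eqref{sub} we get $\widehat w(\lambda)=O(\lambda^{1/\beta}e^{-r\lambda})$ as $\lambda\to\infty$. It is classical that this forces $w=0$ in $(0,r)$. For instance, apply \cite[Corollary 2.1]{LY} to the function $(J^1w)(r-r\tau)$ on $[0,1]$.
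\end{proof}

For $\nu>0$ let $X_\nu$ be the space of functions $g(\tau)=\tau^\nu(g_0+G(\log\tau))$, with $g_0$ constant and $G\in H^n(\R)$, normed by $|g_0|+\|G\|_{H^n}$. Note that $|g(\tau)|\le C\|g\|_{X_\nu}\tau^\nu$.

\begin{lem}\label{l2}
\begin{itemize}
\item[$(a)$] For $g_1,\dots,g_k\in X_c$ there is a unique $g_1\star\dots\star g_k\in X_{kc}$ whose image under $S$ is $Sg_1\cdots Sg_k$. It satisfies
$$
\|g_1\star\dots\star g_k\|_{X_{kc}}\le C^k(k!)^{-q}\prod_j\|g_j\|_{X_c}.
$$
\item[$(b)$] Let $0<r\le1$, $g_j\in X_c$ and $w_j,H\in\mathcal T$, where $j$ runs over a finite set. If $SH-\sum Sg_j\,Sw_j=O(e^{-\kappa r^p\zeta})$ as $t\to0$, then
$$
\|H\|_{L^2(0,r')}\le C\sum\|g_j\|_{X_c}\|w_j\|_{L^2(0,r')}\quad\mbox{for all }0<r'\le r.
$$
\end{itemize}
\end{lem}

\begin{proof}
Put $m_\nu(y)=(1+|y|)^\nu e^{\pi|y|/(2p)}$. Stirling's formula gives, for fixed $\nu>-1$ and for $\Re z\ge-\frac12$,
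\begin{equation}\label{stir}
|\Lambda(\nu+iy)|^{-1}\asymp m_{-\nu/p}(y),\qquad
\left|\frac{\Lambda(z)}{\Lambda(z+c)}\right|\le C(1+|z|)^{-q}.
\end{equation}
By the Fourier transform in $\log\tau$, every $g\in X_c$ can be written as $g=\int\tau^{c+iy}\phi(dy)$, where $\phi$ is a multiple of the Dirac mass $\delta_0$ plus a function. Then
$$
Sg=\int t^{\beta(c+iy)}\psi(dy),\qquad\psi=\Lambda(c+iy)\phi=\psi_0\delta_0+\psi_1 .
$$
By \eqref{stir}, $\|g\|_{X_c}$ is equivalent to $[\psi]:=|\psi_0|+\|m_{n-q}\psi_1\|$.

We have $n-q>\frac12$. Hence multiplication maps $H^{n-q}(\R)\times H^\nu(\R)$ continuously into $H^\nu(\R)$ for $0\le\nu\le n-q$. The exponential factor in $m_\nu$ is submultiplicative, so for these $\nu$
\begin{equation}\label{conv}
[\psi*\psi']\le C[\psi][\psi'],\qquad \|m_\nu(\psi*\psi')\|\le C[\psi]\,\|m_\nu\psi'\| .
\end{equation}

$(a)$ Let $\psi$ be the convolution of the measures attached to $g_1,\dots,g_k$. The required function is $\int\tau^{kc+iy}\Lambda(kc+iy)^{-1}\psi(dy)$. The estimate follows from \eqref{conv} and from
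$$
|\Lambda(kc+iy)|^{-1}\le C^k(k!)^{-q}|\Lambda(c+iy)|^{-1},
$$
which is obtained by iterating the second bound in \eqref{stir}.

$(b)$ Write $1_{(0,r')}w_j=\int\tau^{-1/2+iy}\phi_j\,dy$ and put $\psi_j'=\Lambda(-\frac12+iy)\phi_j$. By Plancherel's theorem and \eqref{stir}, $\|m_{1/(2p)}\psi_j'\|\asymp\|w_j\|_{L^2(0,r')}$. Let $\psi_j$ be the measure attached to $g_j$, and set
$$
H'=\sum_j\int\tau^{c-1/2+iy}\,\frac{(\psi_j*\psi_j')(y)}{\Lambda(c-\frac12+iy)}\,dy .
$$
Then $SH'=\sum Sg_j\,S(1_{(0,r')}w_j)$. Since $1/(2p)<n-q$, \eqref{stir} and \eqref{conv} give
$$
\|\tau^{-c}H'\|\le C\sum\|g_j\|_{X_c}\|w_j\|_{L^2(0,r')} .
$$
By Lemma \ref{l1}$(a)$, $S(H-H')=O(e^{-\kappa r''^p\zeta})$ for every $r''<r'$. So $H=H'$ in $(0,r')$ by Lemma \ref{l1}$(b)$.
\end{proof}

For $0<\rho\le1$ let $\mathcal B_\rho$ be the space of $g\in H^n(0,\rho)$ with $g(0)=0$ and, if $n\ge2$, $g'(0)=0$. Put $g_*=g''(0)$ if $n=3$ and $g_*=0$ otherwise, and let
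$$
\|g\|_\rho=|g_*|+\|g^{(n)}\|_{L^2(0,\rho)} .
$$
This norm dominates the supremum norm. Fix $\vartheta\in C_0^\infty(\R)$ equal to $1$ on $[0,1]$, and extend $g$ to $(0,\infty)$ by
$$
\bar g=\tfrac12g_*\tau^2+\vartheta\,J^n(1_{(0,\rho)}g^{(n)}).
$$
Hardy's inequality gives $\|\bar g\|_{X_c}\le C\|g\|_\rho$, with $C$ independent of $\rho$.

If $k\ge2$ and $G\in X_{kc}$, then $G^{(j)}(0)=0$ for $j<n$, and
$$
\|G^{(n)}\|_{L^2(0,\rho)}\le C^k\rho^{kc-n+1/2}\|G\|_{X_{kc}},\qquad kc-n+\tfrac12\ge\tfrac{k-1}2 .
$$
Therefore, for all $k\ge1$ and $g_j\in\mathcal B_\rho$,
\begin{equation}\label{prod}
\|\bar g_1\star\dots\star\bar g_k\|_\rho\le C^k\rho^{(k-1)/2}(k!)^{-q}\prod_j\|g_j\|_\rho .
\end{equation}
The factor $(k!)^{-q}$ allows us to sum Taylor series of Gevrey order $1+q$.

\begin{lem}\label{l3}
Let $|\partial^\gamma\varphi|\le A^{|\gamma|+1}(|\gamma|!)^{1+q}$ in the unit ball of $\R^{1+d}$ for all $\gamma$, and put $\varphi_\gamma=\partial^\gamma\varphi(0)/\gamma!$. If $\rho\le\rho_0(A)$, the series
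$$
\varphi_\star(g)=\sum_{|\gamma|\ge1}\varphi_\gamma\,\bar g^{\star\gamma}
$$
converges in $\mathcal B_\rho$, uniformly for $g\in\mathcal B_\rho^{1+d}$ with $\|g\|_\rho\le A$. On this ball $\varphi_\star$ is Lipschitz, with a constant independent of $\rho$. Moreover
$$
\varphi(S\bar g)\approx\varphi(0)+S\big(1_{(0,\rho)}\varphi_\star(g)\big),
$$
with constants which depend on $\varphi$ and $g$ only through $A$ and $\rho$.
\end{lem}

\begin{proof}
We have $\sum_{|\gamma|=k}|\varphi_\gamma|\le C^k(k!)^q$. By \eqref{prod}, the terms of degree $k$ have total norm, and total Lipschitz constant, at most $C^k\rho^{(k-1)/2}$. This is at most $C2^{-k}$ for small $\rho$, which proves the first two assertions.

Let $t$ be small, and let $m$ be the integer part of $\ve\zeta$, where $\ve>0$ is small and fixed. The difference to be estimated is $I_1+I_2-I_3$, where
\begin{gather*}
I_1=\varphi(S\bar g)-\sum_{|\gamma|\le m}\varphi_\gamma(S\bar g)^\gamma,\\
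I_2=\sum_{1\le|\gamma|\le m}\varphi_\gamma S(1_{(\rho,\infty)}\bar g^{\star\gamma}),\qquad
I_3=\sum_{|\gamma|>m}\varphi_\gamma S(1_{(0,\rho)}\bar g^{\star\gamma}).
\end{gather*}
Since $|S\bar g|\le C\zeta^{-q}$, Taylor's formula gives $|I_1|\le(C(m+1)^q\zeta^{-q})^{m+1}\le2^{-m}$. Since $S$ is a contraction in $L^\infty$, we have $|I_3|\le C2^{-m}$.

For $|\gamma|=k$, Lemma \ref{l2}$(a)$ gives $|\bar g^{\star\gamma}(\tau)|\le C^k(k!)^{-q}\tau^{kc}$. Hence
$$
|S(1_{(\rho,\infty)}\bar g^{\star\gamma})|
\le C^k(k!)^{-q}\zeta^{-qk}e^{-\kappa\rho^p\zeta/2}\int_0^\infty\eta^{kc}e^{-\kappa\eta^p/2}\,d\eta
\le C^k\zeta^{-qk}e^{-\kappa\rho^p\zeta/2}.
$$
It follows that $|I_2|\le e^{-\kappa\rho^p\zeta/2}\sum_{1\le k\le m}(Ck^q\zeta^{-q})^k\le e^{-\kappa\rho^p\zeta/2}$.
\end{proof}

Next we recall two standard Carleman estimates, with their short proof. We write $x=(x',x_d)$.

\begin{lem}\label{l4}
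For large $k$ and compactly supported $Z\in H^1$ with $\mathcal LZ\in L^2$, the estimate
$$
k^{3/2}\|e^{k\phi}Z\|+k^{1/2}\|e^{k\phi}\nabla Z\|\le C\|e^{k\phi}\mathcal LZ\|
$$
holds in the following two cases.
\begin{itemize}
\item[$(a)$] $\mathcal L=\Delta-z$ with $\Re z\ge0$, $\phi=x_d+2\mu x_d^2-\frac\mu2|x'|^2$ with $\mu>0$, and $Z(x)$ is supported in a small neighbourhood of $0$. The constants and the neighbourhood do not depend on $z$.
\item[$(b)$] $\mathcal L=\Delta-\partial_\tau^2$, $\phi=\frac12(|x|^2-R^2)-\frac14\tau^2$, and $Z(x,\tau)$ is supported in $\{R/2\le|x|\le2R,\ |\tau|\le R\}$.
\end{itemize}
\end{lem}

\begin{proof}
By mollification we may assume that $Z$ is smooth. Write $\mathcal L=\sum\epsilon_j\partial_j^2-z$ with $\epsilon_j=\pm1$, and put $\mu_j=\partial_j^2\phi$ and $V=e^{k\phi}Z$. Let $\mathcal L_+$ and $\mathcal L_-$ be the symmetric and antisymmetric parts of $e^{k\phi}\mathcal Le^{-k\phi}$. Then
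$$
\mathcal L_+=\sum\epsilon_j\big(\partial_j^2+k^2(\partial_j\phi)^2\big)-\Re z,\qquad
[\mathcal L_+,\mathcal L_-]=4\sum\mu_j\big(-k\partial_j^2+k^3(\partial_j\phi)^2\big).
$$
For real $\lambda$ we have $\|\mathcal L_+V\|^2\ge4k\lambda(\mathcal L_+V,V)-4k^2\lambda^2\|V\|^2$. Therefore
\begin{align*}
\|e^{k\phi}\mathcal LZ\|^2&\ge\|\mathcal L_+V\|^2+([\mathcal L_+,\mathcal L_-]V,V)\\
&\ge4k\sum(\mu_j-\lambda\epsilon_j)\|\partial_jV\|^2+4k^3\sum(\mu_j+\lambda\epsilon_j)\|(\partial_j\phi)V\|^2\\
&\quad-4k(\lambda\Re z+k\lambda^2)\|V\|^2 .
\end{align*}
In $(a)$ take $\lambda=-2\mu$ and note that $\nabla\phi(0)=(0,\dots,0,1)$. In $(b)$ take $\lambda=\frac12$. The right-hand side is then $2k\|\nabla V\|^2+k^3\int(6|x|^2-\tau^2-k^{-1})|V|^2$.
\end{proof}

The next lemma deals with zero initial values. Part $(b)$ is a version of the result of \cite{LN19} for bounded lower order terms. By the \emph{spatial support} of $U$ we mean the complement of the largest open set $\omega$ such that $U=0$ in $\omega\times(0,T)$.

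\begin{lem}\label{l5}
Let $\mathcal O$ be a domain, let $\mathbf U$ and $g$ be bounded on $\mathcal O\times(0,T)$, and let $U=J^\alpha(\Delta U+g)$ there.
\begin{itemize}
\item[$(a)$] If $\mathcal O=B(x_0,4\delta)$ and $|g|\le C|\mathbf U|+Ce^{-\ve\zeta}$ for $t<t_0$, where $t_0<T$, then there is $\ve'>0$ such that
$$
\|e^{-st}U\|_{L^2(B(x_0,\delta)\times(0,t_0))}=O(e^{-\ve's^\beta})\quad\mbox{as }s\to\infty .
$$
\item[$(b)$] If $|g|\le C|\mathbf U|$ and the spatial support of $U$ is not all of $\mathcal O$, then $U=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\chi\in C_0^\infty(\mathcal O)$ and $T'<T$. Put $G=\chi g-[\Delta,\chi]U$ for $0<t<T$, and $G=0$ otherwise. Then $\chi U=J^\alpha(\Delta(\chi U)+G)$ for $t<T$. The function with Laplace transform $(s^\alpha-\Delta)^{-1}\widehat G$ solves the same equation. It equals $\chi U$ for $t<T$, by the Fourier transform in $x$ and uniqueness for Abel's equation.

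We have $2|s^\alpha+|\xi|^2|\ge|s|^\alpha+|\xi|^2$ for $\Re s>0$. So a smooth cutoff in $t$ yields a compactly supported
$$
Z\in H^\alpha(\R;L^2(\R^d))\cap L^2(\R;H^2(\R^d)),
$$
vanishing for $t<0$, with $Z=\chi U$ and $PZ=G$ for $0<t<T'$. Here $P=D^\alpha-\Delta$, and $D^\alpha$ is the Fourier multiplier $(i\eta)^\alpha$ in $t$, that is,
$$
D^\alpha Z(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{Z(t)-Z(t-y)}{y^{1+\alpha}}\,dy .
$$

$(a)$ Take $T'=t_0$ and $\chi=1$ on $B(x_0,3\delta)$. Put $\lambda=s^\beta$ and $\phi=-\frac12\operatorname{dist}(x,B(x_0,\delta))$. Concavity of $\log\cos$ shows that $z=(s+i\eta)^\alpha$ satisfies $\Re z\ge\lambda^2$. For compactly supported $V\in H^1(\R^d)$ we therefore have
$$
\Re\big(e^{\lambda\phi}(z-\Delta)e^{-\lambda\phi}V,V\big)\ge\|\nabla V\|^2+\tfrac34\lambda^2\|V\|^2 .
$$
Plancherel's theorem in $t$ now gives, for $s\ge1$,
\begin{align*}
\lambda\|e^{\lambda\phi-st}\mathbf Z\|&\le C\|e^{\lambda\phi-st}PZ\|\\
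&\le C\|e^{\lambda\phi-st}\mathbf Z\|+C\Big(\sup_{t>0}e^{-st-\ve\zeta}+e^{-\delta\lambda}+e^{-st_0}\Big).
\end{align*}
For large $s$ we absorb the first term and use \eqref{leg}.

$(b)$ Suppose that the spatial support $K$ is not empty. Then some ball in $\mathcal O\setminus K$ has a boundary point in $K$. Choose orthonormal coordinates in which this point is $0$ and $x_d\le\frac\mu4|x'|^2$ on $K$ near $0$, for some $\mu>0$. The weight $\phi$ of Lemma \ref{l4}$(a)$ is negative on $K\setminus\{0\}$ near $0$. Take $\chi$ with small support and equal to $1$ near $0$. Then $\phi\le-\delta<0$ on $K\cap\supp\nabla\chi$ for some $\delta$.

Let $0<T_1<T'<T$, and put $\varpi(t)=\exp(-k\delta(t-T_1)_+/(T'-T_1))$. For $y>0$,
$$
|\varpi(t)-\varpi(t-y)|\le\min\{1,Cky\}\,\varpi(t-y).
$$
Hence $\|e^{k\phi}[D^\alpha,\varpi]Z\|\le Ck^\alpha\|e^{k\phi}\varpi Z\|$. We apply Lemma \ref{l4}$(a)$, with $z=(i\eta)^\alpha$, to the Fourier transform of $\varpi Z$ in $t$. After absorbing the commutator we get
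$$
k^{1/2}\|e^{k\phi}\varpi\mathbf Z\|\le C\|e^{k\phi}\varpi PZ\|\le C\|e^{k\phi}\varpi\mathbf Z\|+Ce^{-k\delta}.
$$
Here we used that $\phi\le0$ on the support of $PZ$ and that $\varpi\le e^{-k\delta}$ for $t\ge T'$. Letting $k\to\infty$, we obtain $U=0$ in $\{\chi=1,\ \phi>-\delta\}\times(0,T_1)$. Since $T_1<T$ is arbitrary, this contradicts $0\in K$.
\end{proof}

We now show that, for small $t$, a solution of \eqref{eq} is exponentially close to the transform of a wave.

\begin{lem}\label{l6}
Let $f$, $u$, $a$ be as in Theorem \ref{t1} or \ref{t2}, and let $\mathcal O=B(x_0,4\delta)\Subset\Omega$. For every sufficiently small $\rho$ there are functions $w,F$ on $\mathcal O\times(0,\infty)$ with $|F|\le C$ and $|\mathbf w|\le C(1+\tau)^2$ and with the following properties. The function $\mathbf w(x,\cdot)-\mathbf a(x)$ is bounded in $\mathcal B_\rho^{1+d}$, uniformly in $x$ and $\rho$. Moreover
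\begin{equation}\label{wave}
w=a+J^2(\Delta w+F),\qquad SF\approx f(x,S\mathbf w),
\end{equation}
and there are $\ve,t_0>0$ such that
\begin{equation}\label{close}
\|e^{-st}(u-Sw)\|_{L^2(B(x_0,\delta)\times(0,t_0))}=O(e^{-\ve s^\beta})\quad\mbox{as }s\to\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $\chi\in C_0^\infty(\Omega)$ equal to $1$ on $\mathcal O$, and set
$$
\varphi(x,\mathbf y)=\chi(x)f(x,\mathbf a(x)+\mathbf y),\qquad F_0=\chi\Delta a+\varphi(x,0).
$$
Let $\mathcal EG=\int_0^\tau\mathcal K(\tau')G(\tau-\tau')\,d\tau'$, where
$$
\mathcal K(\tau)=(1,\nabla)\frac{\sin(\tau\sqrt{-\Delta})}{\sqrt{-\Delta}} .
$$
Thus $\mathcal EG=(y,\nabla y)$, where $y_{\tau\tau}-\Delta y=G$ and $y$ has zero Cauchy data. For $d=1$,
$$
\mathcal K(\tau)G(x)=\tfrac12\Big(\int_{x-\tau}^{x+\tau}G,\ \ G(x+\tau)-G(x-\tau)\Big).
$$
In the case of Theorem \ref{t1} let $\mathcal X=L^\infty(\R;\mathcal B_\rho)$. In the case of Theorem \ref{t2} let $\mathcal X$ be the space of real functions $\int e^{ix\cdot\xi}g(\xi)\,d\xi$, normed by $\|g\|_{L^1(\R^d;\mathcal B_\rho)}$. We need three facts.

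First, for $G\in\mathcal X$ the $\tau$-derivatives of $\mathcal EG$ of order less than $n$ vanish at $\tau=0$, and $\partial_\tau^n\mathcal EG=\mathcal E\partial_\tau^nG+\mathcal K(\tau)G_*$. The formulas for $\mathcal K$ and Minkowski's inequality give $\|\mathcal EG\|_{\mathcal X}\le C\rho^{1/2}\|G\|_{\mathcal X}$.

Second, $\partial_\tau\mathcal EF_0=\mathcal K(\tau)F_0$. We have $F_0\in H^{n-1}(\R)$ in the first case and $F_0\in C_0^\infty(\R^d)$ in the second. Hence $\mathcal EF_0\in\mathcal X^{1+d}$, with norm at most $A/2$ for some $A$ independent of $\rho$.

Third, for small $\rho$ the map $Y\mapsto\varphi_\star(x,Y(x))$ is Lipschitz from the ball of radius $A$ in $\mathcal X^{1+d}$ into $\mathcal X$, uniformly in $\rho$, and it vanishes at $Y=0$. In the first case this is Lemma \ref{l3}. In the second case \eqref{prod} remains true in $\mathcal X$ by Young's inequality. The coefficients $\varphi_\gamma(x)$ have a fixed compact support and $C^{d+1}$ norm at most $C^{|\gamma|}(|\gamma|!)^q$. Their Fourier transforms obey the same bound in $L^1$, so the same series converges.

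By the contraction principle, for small $\rho$ the equation
$$
Y=\mathcal E\big(F_0+\varphi_\star(x,Y)\big)
$$
has a solution with $\|Y\|_{\mathcal X}\le A$. On $\mathcal O\times(0,\infty)$ we define
$$
\mathbf w=\mathbf a+\mathcal E\big(F_0+1_{(0,\rho)}\varphi_\star(x,Y)\big),\qquad F=f(x,\mathbf a)+1_{(0,\rho)}\varphi_\star(x,Y).
$$
The growth bounds and the first identity in \eqref{wave} follow from the formulas for $\mathcal K$. Since $\mathbf w=\mathbf a+Y$ for $\tau<\rho$, Lemma \ref{l1}$(a)$ gives $S\mathbf w\approx\mathbf a+S\bar Y$. The second relation in \eqref{wave} then follows from Lemma \ref{l3}.

By \eqref{sub}, $U=u-Sw$ satisfies $U=J^\alpha(\Delta U+g)$ with $g=f(x,\mathbf u)-SF$. For small $t$ we have $|g|\le C|\mathbf U|+Ce^{-\ve\zeta}$, and Lemma \ref{l5}$(a)$ gives \eqref{close}.
\end{proof}

We can now state the local uniqueness result.

\begin{lem}\label{l7}
Let $f,u,v$ be as in Theorem \ref{t1} or \ref{t2}, and let $K$ be the spatial support of $u-v$. If $B$ is a ball, $x_0\in\Omega\cap\partial B$, and $K\subset\overline B$ near $x_0$, then $x_0\notin K$.
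\end{lem}

Both theorems follow from this lemma. In Theorem \ref{t1}, if $K$ were not empty, a component of $\Omega\setminus K$ would have an endpoint $x_0\in K$. Near $x_0$ the set $K$ lies on one side of $x_0$, contrary to the lemma. Theorem \ref{t2}$(a)$ is the lemma itself. In Theorem \ref{t2}$(b)$, Lemma \ref{l5}$(b)$ applied to $u-v$ on relatively compact subdomains of $\Omega\setminus L$ gives $K\subset L$. If the compact set $K$ were not empty, a point of $K$ farthest from a fixed point outside $K$ would contradict the lemma.

\begin{proof}[Proof of Lemma \ref{l7}]
We enlarge $B$, keeping it tangent at $x_0$, and move its centre to the origin. Then we may assume that $B=B(0,R)$, that $B(x_0,4\delta)\Subset\Omega$ with $\delta<R/2$, and that
\begin{equation}\label{strict}
|x|<R\quad\mbox{for }x\in K,\ 0<|x-x_0|\le\delta .
\end{equation}
Let $(w_1,F_1)$ and $(w_2,F_2)$ be given by Lemma \ref{l6} for $u$ and $v$, with the same small $\rho$. Put $W=w_1-w_2$ and $H=F_1-F_2$.

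\smallskip\noindent{\it Step 1: the support of $W$.} On $B(x_0,\delta)\setminus K$ we have $SW=(Sw_1-u)-(Sw_2-v)$ for $t<T$. By \eqref{close}, $\widehat{SW}(s)=O(e^{-\ve s^\beta})$ in $L^2(B(x_0,\delta)\setminus K)$. We test against functions of $x$ and apply Lemma \ref{l1}$(b)$. This gives $r>0$ such that
\begin{equation}\label{Wzero}
W=0\quad\mbox{in }(B(x_0,\delta)\setminus K)\times(0,r).
\end{equation}

\noindent{\it Step 2: the memory term.} By \eqref{wave},
$$
SH\approx\int_0^1\partial_{\mathbf u}f\big(x,\theta S\mathbf w_1+(1-\theta)S\mathbf w_2\big)\,d\theta\cdot S\mathbf W .
$$
Apply Lemma \ref{l3} to the components of $\partial_{\mathbf u}f(x,\theta\mathbf a+(1-\theta)\mathbf b+\cdot\,)$. This is possible for small $\rho$, because the bound in Lemma \ref{l6} is uniform in $\rho$. Together with Lemma \ref{l1}$(a)$, it shows that the integral is $\approx g_0(x)+S\bar g(x,\cdot)$, where $g_0$ is bounded and $g(x,\cdot)$ is bounded in $\mathcal B_\rho^{1+d}$. Thus
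$$
S(H-g_0\cdot\mathbf W)\approx S\bar g\cdot S\mathbf W .
$$
We decrease $r$, also making $r\le\min\{\rho,R\}$. Lemma \ref{l2}$(b)$ then gives
$$
\int_0^{r'}|H(x,\tau)|^2d\tau\le C\int_0^{r'}|\mathbf W(x,\tau)|^2d\tau,\quad 0<r'\le r,
$$
uniformly in $x$. A non-negative decreasing function on $(0,r)$ is a superposition of the functions $1_{(0,r')}$. Hence, with the same $C$ and for all $k>0$,
\begin{equation}\label{mem}
\int_0^re^{-k\tau^2/2}|H|^2d\tau\le C\int_0^re^{-k\tau^2/2}|\mathbf W|^2d\tau .
\end{equation}

\noindent{\it Step 3: the initial values.} Extend $W$ and $H$ evenly in $\tau$. Since $W=a-b+J^2(\Delta W+H)$, the extension satisfies $W_{\tau\tau}-\Delta W=H$ in $B(x_0,\delta)\times(-r,r)$, and it belongs to $H^1$ there.

Take $\chi\in C_0^\infty(B(x_0,\delta))$ equal to $1$ near $x_0$, and $\psi\in C_0^\infty(-r,r)$ equal to $1$ near $0$, with $0\le\psi\le1$. Let $Z=\chi\psi W$, and let $\phi$ be the weight of Lemma \ref{l4}$(b)$. By \eqref{strict} and \eqref{Wzero}, there is $\delta_1>0$ such that $\phi\le-\delta_1$ on the part of $\supp W$ where $x\in\supp\chi$ and $\chi\psi$ is not locally equal to $1$. Lemma \ref{l4}$(b)$ and \eqref{mem} yield
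$$
k^{1/2}\|e^{k\phi}\mathbf Z\|\le C\|e^{k\phi}\chi\psi H\|+Ce^{-k\delta_1}\le C\|e^{k\phi}\mathbf Z\|+Ce^{-k\delta_1}.
$$
Letting $k\to\infty$, we find $Z=0$ where $\phi>-\delta_1$. So $W=0$ near $(x_0,0)$. Since $W(\cdot,0)=a-b$, we have $a=b$ in a ball $\mathcal O$ centred at $x_0$.

Finally, Lemma \ref{l5}$(b)$ applies to $u-v$ in $\mathcal O$, because $\mathcal O\setminus K$ is not empty. Hence $u=v$ in $\mathcal O\times(0,T)$, and $x_0\notin K$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We place wave packets in shells which accumulate at the unit sphere. Each packet is cut off where a neighbouring packet dominates it, and the error is absorbed in the convection term. In this section $z=t^\alpha$ and $q=2-\alpha$, so that $\zeta=z^{-1/q}$ and $pq=2$.

Let $E(z)=\sum_k(-z)^k/\Gamma(1+\alpha k)$ be the Mittag-Leffler function. It is entire and positive on $[0,\infty)$, and $E(z)=1/(\Gamma(1-\alpha)z)+O(|z|^{-2})$ as $z\to\infty$ in $\Re z\ge0$ (see \cite{P99}). So there is a sector $\Sigma=\{|\arg z|\le\theta\}$, $0<\theta<\pi/4$, in which
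\begin{equation}\label{ml}
|E(z)|\ge\frac{\ve}{1+|z|},\qquad|E^{(k)}(z)|\le C_k(1+|z|)^{-k}.
\end{equation}
By \eqref{sub}, $E(t^\alpha\lambda^2)=S(\cos\lambda\tau)$ for $\lambda\ge0$.

Put $N_j=\exp(e^{\sqrt j})$ and $\delta_j=(N_1\cdots N_j)^{-1}$. Since $\log N_{j+1}/\log N_j\to1$, for every $M$ and large $j$ we have
\begin{equation}\label{par}
N_{j+1}\le N_j^2,\qquad\delta_j\le N_j^{-M},\qquad j^M\le\log N_j .
\end{equation}
We only use indices $j\ge j_0$, with $j_0$ large. The shell $A_j=\{1-\frac1j<|x|<1-\frac1{j+1}\}$ has width $\ell_j\asymp j^{-2}$. Choose $\chi_j\in C_0^\infty(A_j)$ equal to $1$ on the middle half of $A_j$, with $|\partial^\mu\chi_j|\le C_\mu\ell_j^{-|\mu|}$.

Let $\Phi_j(x)$ be the mean of $e^{iN_j\omega\cdot x}$ over the unit vectors $\omega$; for $d=1$ it is $\cos N_jx$. It is real and radial, and $\Delta\Phi_j=-N_j^2\Phi_j$. By the asymptotics of Bessel functions, there is an open shell $I_j$ of width $1/N_j$, within distance $C/N_j$ of the central sphere of $A_j$, such that
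\begin{equation}\label{bes}
|x\cdot\nabla\Phi_j|\ge N_j^{-d}\quad\mbox{on }I_j .
\end{equation}
Let $a_j=\chi_j\Phi_j$, and let $w_j(\cdot,z)$ be the image of $a_j$ under the Fourier multiplier $E(z|\xi|^2)$. Then $w_j(x,t^\alpha)$ solves $\partial_t^\alpha w_j=\Delta w_j$ with initial value $a_j$. Each derivative of $w_j$ in $(x,z)$ is bounded on $\R^d\times\Sigma$ by a fixed power of $N_j$. Write
$$
w_j=a_jE(N_j^2z)+r_j .
$$

\begin{lem}\label{l8}
There are $\ve>0$ and a sector $\Sigma'\subset\Sigma$ around the positive axis such that, for all $\mu$ and $M$,
$$
|\partial_x^\mu r_j(x,z)|\le C_{\mu,M}N_j^{-M}\exp(-\ve j^{-2p}|z|^{-1/q}),\quad x\in I_{j-1}\cup I_j\cup I_{j+1},\ z\in\Sigma'.
$$
\end{lem}

\begin{proof}
The function $\chi_j$ is constant in the ball of radius $\ell_j/5$ around such a point $x$. Let $m(\xi)=(i\xi)^\mu E(z|\xi|^2)$. By \eqref{ml}, $|\partial^\nu m(\xi)|\le C|\xi|^{|\mu|-|\nu|}$ uniformly for $z\in\Sigma$. With $\mathcal F$ denoting the Fourier transform,
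$$
m(D)\big(\chi_je^{iN_j\omega\cdot x}\big)=(2\pi)^{-d}e^{iN_j\omega\cdot x}\int e^{ix\cdot\xi}m(N_j\omega+\xi)\,\mathcal F\chi_j(\xi)\,d\xi .
$$
Expand $m$ at $N_j\omega$ up to order $M-1$, where $M>|\mu|$. The remainder is at most $CN_j^{|\mu|-M}|\xi|^M$. For $|\xi|\le N_j/2$ this is Taylor's formula, and otherwise it holds term by term. The terms of positive order produce derivatives of $\chi_j$, which vanish at $x$. Also $\int|\xi|^M|\mathcal F\chi_j|\,d\xi\le C\ell_j^{-M-d-1}$. Averaging in $\omega$ and using \eqref{par}, we get
$$
|\partial_x^\mu r_j(x,z)|\le C_{\mu,M}N_j^{-M},\quad z\in\Sigma,
$$
for every $M$.

For real $z$ we have $r_j=S\big(\cos(\tau\sqrt{-\Delta})a_j-a_j\cos N_j\tau\big)$. By the finite speed of propagation, the function in brackets vanishes near $x$ for $\tau<\ell_j/5$. The bound for $M_\beta$ gives
$$
|\partial_x^\mu r_j(x,z)|\le C_\mu N_j^{C_\mu}\exp(-\ve\ell_j^pz^{-1/q}),\quad z>0 .
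$$
We combine the two estimates by the two-constants theorem in each half of the disc $|z-z_0|<z_0\sin\theta$, $z_0>0$. This proves the claim in the concentric disc of half the radius. These smaller discs cover a sector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose radial cutoffs $\eta_j$ which equal $1$ between $I_{j-1}$ and $I_{j+1}$ and vanish beyond these two shells. We require that $\nabla\eta_j$ has compact support in $I_{j-1}\cup I_{j+1}$ and that $|\partial^\mu\eta_j|\le C_\mu N_j^{2|\mu|}$. For $j=j_0$ we omit the inner cutoff. Put
$$
w=\sum_{j\ge j_0}\delta_j\eta_jw_j,\qquad a=w(\cdot,0)=\sum_{j\ge j_0}\delta_ja_j\not\equiv0 .
$$
By \eqref{par}, $w$ is smooth on $\R^d\times\Sigma$ with bounded derivatives. It is holomorphic in $z$, real for real $z$, and zero for $|x|\ge1$. Given a small $\delta>0$, we have $|\partial_zw|\le\delta$ if $j_0$ is large. Moreover
$$
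\partial_t^\alpha w-\Delta w=g:=-\sum\delta_j[\Delta,\eta_j]w_j ,
$$
and $g$ vanishes outside $\bigcup I_j$.

On $I_j$ only the indices $j-1,j,j+1$ occur in $w$, and only $j\pm1$ occur in $g$. There $w_{j\pm1}=r_{j\pm1}$, and $\delta_{j\pm1}\le N_j\delta_j$. By Lemma \ref{l8}, on $I_j\times\Sigma'$,
$$
x\cdot\nabla w=\delta_j\big(E(N_j^2z)\,x\cdot\nabla\Phi_j+O(N_j^{-M})\big).
$$
So \eqref{ml} and \eqref{bes} give $|x\cdot\nabla w|\ge\delta_jN_j^{-d-3}$ for $|z|\le8T^\alpha$, if $j_0$ is large. Each $x$-derivative of $w/\delta_j$ is bounded on $I_j$ by a fixed power of $N_j$.

Define $Q=g/(x\cdot\nabla w)$ on $\bigcup I_j$ and $Q=0$ elsewhere. Its restriction to $I_j$ has compact support in $x$. Lemma \ref{l8} gives, with a smaller $\ve$,
\begin{equation}\label{Q}
|\partial_x^\mu Q|\le C_\mu N_j^{-1}\exp(-\ve j^{-2p}|z|^{-1/q}),\quad x\in I_j,\ z\in\Sigma',\ |z|\le8T^\alpha .
\end{equation}
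In particular $Q(x,t^\alpha)$ belongs to $C^\infty(\R^d\times[0,T])$, and
\begin{equation}\label{linear}
\partial_t^\alpha w-\Delta w=Q\,x\cdot\nabla w,\qquad w=0\mbox{ for }|x|\ge1,\qquad w\not\equiv0 .
\end{equation}

It remains to express $Q$ as a function of $x$ and $u:=z+w$. Let $s$ lie in a sector narrower than $\Sigma'$, with $|s|\le4T^\alpha$. For small $\delta$, the contraction principle shows that the equation
$$
z+w(x,z)-a(x)=s
$$
has a unique solution $z=\mathcal Z(x,s)$ in the disc $|z-s|\le2\delta|s|$. It is smooth in $x$, holomorphic in $s$, and real for real $s$. Since $\partial_x^\mu(w-a)=O(|z|)$, implicit differentiation gives $|\partial_x^\mu\mathcal Z|\le C_\mu|s|$.

By Cauchy's estimates, $z^k\partial_z^k\partial_x^\mu Q$ obeys a bound of the form \eqref{Q} in a smaller region. By the chain rule, so do the $x$-derivatives of $\widetilde Q(x,s)=Q(x,\mathcal Z(x,s))$. Cauchy's estimates in $s$ now give, for $x\in I_j$ and $0<s\le3T^\alpha$,
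\begin{align*}
|\partial_x^\mu\partial_s^k\widetilde Q|&\le C_\mu C^kk!\,s^{-k}N_j^{-1}\exp(-\ve j^{-2p}s^{-1/q})\\
&\le C_\mu C^k(k!)^{3-\alpha}j^{4k}N_j^{-1}.
\end{align*}
Let $0<\nu\le1$ and $\lambda_j=\frac12\log N_j$. By \eqref{par}, $j^4\le C_\nu\lambda_j^\nu$, and hence
$$
j^{4k}N_j^{-1/2}\le C_\nu^k(\lambda_j^ke^{-\lambda_j})^\nu\le C_\nu^k(k!)^\nu .
$$
Thus $\widetilde Q$, extended by zero to $s\le0$, is smooth on $\R^d\times(-\infty,3T^\alpha)$. It satisfies the estimates of $\mathcal G^{3-\alpha+\nu}$ for every $\nu>0$. The remaining factor $N_j^{-1/2}$ gives the smoothness across $|x|=1$.

Let $\vartheta(s)$ be a function of Gevrey order $2$ which equals $1$ for $s\le2T^\alpha$ and $0$ for $s\ge\frac52T^\alpha$. Define
$$
h(x,u)=\vartheta(u-a(x))\,\widetilde Q(x,u-a(x)).
$$
A fixed number of $x$-derivatives costs only a fixed number of extra $s$-derivatives, and $2<3-\alpha$. So $h\in\mathcal G^\sigma$ for all $\sigma>3-\alpha$.

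The function $v=t^\alpha$ solves \eqref{counter}, because $\nabla v=0$. For $u=t^\alpha+w(x,t^\alpha)$ and $0<t<T$, the number $s=u-a$ lies in $(0,2T^\alpha)$ and $\mathcal Z(x,s)=t^\alpha$. Hence $h(x,u)=Q(x,t^\alpha)$, and $u$ solves \eqref{counter} by \eqref{linear}.
\end{proof}

\section{Concluding remarks}

We extended the one-dimensional unique continuation principle of \cite{LY} to nonlinear equations, and showed that $3-\alpha$ is the exact Gevrey order up to which it holds for regular initial values. The proofs of Theorems \ref{t1} and \ref{t2} use neither a maximum principle nor the scalar nature of $u$, so they apply equally to systems of the form \eqref{eq}. For $n=1$ the proof of Theorem \ref{t1} uses no derivative of $f$ in $x$, and measurable dependence on $x$ is enough.

Three questions are left open. For $d\ge2$ we do not know whether agreement on an arbitrary open set implies $u=v$ for arbitrary smooth initial values, even if $f$ is analytic. Our method needs convexity there, because the associated wave equation has a time-dependent memory term. We have not shown that the orders $\sigma_1$ and $\sigma_2$ for less regular initial values are optimal. Finally, the counterexample uses a convection term, and the threshold for nonlinearities independent of $\nabla u$ might be larger than $3-\alpha$.

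\end{document}
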